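\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\MW}{\mathrm{MW}}

\title[The optimal Hodge--Witt Arakelov inequality]
{The optimal Arakelov inequality for Hodge--Witt fibered surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

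\begin{abstract}
Let $f:S\to C$ be a non-isotrivial semistable fibration of genus $g\ge2$ in characteristic $p>0$, with $s$ singular fibers over a curve of genus $b$, and suppose that $S$ is Hodge--Witt. Sun and Xu proved that
$$\deg f_*\omega_{S/C}\le \frac g2(2b-2+s)$$
if $s\ge2$, and found a case of equality with $(g,p)=(2,5)$. We remove the condition on $s$, characterize equality, and sharpen the bound to
$$\deg f_*\omega_{S/C}\le \frac{g-q_f}2(2b-2+s_{\nc}),$$
where $q_f$ is the relative Albanese dimension and $s_{\nc}$ counts the fibers with non-compact Jacobian. Our main result is that equality occurs in both bounds for every genus $g\ge2$ and every odd prime $p$. In characteristic $2$ we obtain equality whenever $g$ is a power of $2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$. We consider relatively minimal semistable fibrations $f:S\to C$ over $k$ whose generic fiber is smooth of genus $g\ge2$. We write $b$ for the genus of $C$, $s$ for the number of singular fibers, and $\chi_f=\deg f_*\omega_{S/C}$. Over the complex numbers, a non-isotrivial fibration of this kind satisfies the inequality of Arakelov and Faltings \cite{Arakelov,Faltings},
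\begin{equation}\label{eq:classical}
 \chi_f\le\frac g2(2b-2+s).
\end{equation}
There the fixed part of the Jacobian and the fibers of compact type may be discarded from the right-hand side \cite{VZ,LTYZ}. Moreover, by results of Tan and Liu, equality never holds in \eqref{eq:classical} \cite{Tan,Liu}.

In characteristic $p$ some hypothesis is necessary, because Frobenius base change multiplies $\chi_f$ by $p$ and preserves $g$, $b$ and $s$. For nonzero Kodaira--Spencer class, bounds quadratic in $g$ were given by Lu--Sheng--Zuo \cite{LSZ} and Yuan--Zhang \cite{YZ}. Xu \cite{Xu} obtained \eqref{eq:classical} under a lifting assumption. Recently Sun and Xu \cite[Theorem~1.2]{SX} proved \eqref{eq:classical} when $S$ is Hodge--Witt and $s\ge2$. They also exhibited one fibration attaining the bound, a genus-$2$ pencil in characteristic $5$ \cite[Theorem~1.5]{SX}. It comes from a pencil in characteristic zero, two of whose singular fibers collide modulo $5$.

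\begin{question}
Does \eqref{eq:classical} hold for Hodge--Witt surfaces with no condition on $s$? For given $g$ and $p$, is $g/2$ the best coefficient?
\end{question}

The first part has a positive answer, in a stronger form. Put $q_f=\dim\Alb(S)-b$. Let $\tau_f$ be the sum of the toric ranks of the Jacobians of the singular fibers, and let $s_{\nc}$ be the number of fibers of positive toric rank. Let $r_{\MW}$ be the Mordell--Weil rank of the non-constant part of the Jacobian of the generic fiber.

\begin{theorem}\label{thm:inequality}
If $S$ is Hodge--Witt, then
\begin{equation}\label{eq:strong}
 \chi_f\le (g-q_f)(b-1)+\frac{\tau_f-r_{\MW}}2
 \le\frac{g-q_f}2(2b-2+s_{\nc}).
\end{equation}
If in addition $f$ is non-isotrivial, then \eqref{eq:classical} holds for every $s\ge0$. It is an equality if and only if the following three conditions hold:
\begin{enumerate}
\item $q_f=0$;
\item every component of every singular fiber is rational;
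\item the orthogonal complement, in rational crystalline $H^2$, of an ample class and the fiber components has no slopes other than $0$ and $2$.
\end{enumerate}
\end{theorem}

We deduce this from an exact formula for $\chi_f$, valid without the Hodge--Witt hypothesis (Proposition~\ref{prop:exact}). The proof follows the approach of \cite{SX} through Crew's formula. The main addition is a contribution of at least $2bq_f$ from the fixed part to the slope number $m^{1,1}(S)$. It is the crystalline counterpart of a term in the inequality of Lu--Tan--Yu--Zuo \cite{LTYZ}. For surfaces defined over a finite field, the exact formula can also be extracted from the formula for the dimension of the Tate--Shafarevich group in \cite{Milne,Ulmer19,LLSTT}.

The conditions for equality are restrictive, and one might expect the example of Sun and Xu to be an accident of small genus and characteristic. Our main result shows that it is not.

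\begin{theorem}\label{thm:equality}
Let $p$ be any odd prime and $g\ge2$ any integer. There is a relatively minimal non-isotrivial semistable fibration $f:S\to C$ of genus $g$ over $k$ such that $S$ is Hodge--Witt and
\[
 b=1,\qquad s=2p-2,\qquad \chi_f=g(p-1)=\frac g2(2b-2+s).
\]
Thus $g/2$ is the optimal coefficient, and it is attained, in every genus and every odd characteristic.
\end{theorem}

The surface is birational to
\[
 y^2=t\,r(x)\bigl(\phi(x)-t\bigr)\bigl(\phi(x)-t^p\bigr),\qquad v^2=t^3-t,
\]
where $\phi$ is a Latt\`es map and $r$ is a polynomial of degree at most two. Its geometric genus is at least $g(p-1)$, so the Hodge--Witt property is not automatic. We prove that Frobenius is bijective on $H^2(S,\OO_S)$ by factoring it into operators on two curves. These operators are controlled by an exact sequence built from the Cartier operator.

Over $\PP^1$ a non-isotrivial semistable fibration has at least four singular fibers \cite{Nguyen}. The next theorem places the case $(g,p)=(2,5)$ of \cite{SX} in an infinite list, which includes examples in characteristic $2$.

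\begin{theorem}\label{thm:four}
Let $g\ge2$, and suppose that one of the numbers
\[
 g,\qquad 2g\pm1,\qquad 4g\pm1,\qquad 4g\pm3
\]
is a power of $p$. Then there is a relatively minimal non-isotrivial semistable fibration $f:S\to\PP^1$ of genus $g$ with $S$ rational, hence Hodge--Witt, and
\[
 s=4,\qquad \chi_f=g=\frac g2(s-2),\qquad K_{S/\PP^1}^2=4g-4.
\]
\end{theorem}

\begin{remark}
For $g=2$ the theorem covers $p=2,3,5,7,11$. Curves of genus $q=p^a$ with four bad places are classical in another context: the Drinfeld modular curves $X_0(\mathfrak n)$, with $\mathfrak n\in\FF_q[T]$ squarefree of degree $3$, are hyperelliptic curves of this kind \cite{Gekeler,Schweizer}. Our equations for $g=q$ are closely related to the polynomial in Kontsevich's formula for Hecke operators \cite[\S0.1]{Kontsevich}, and we expect that they describe such modular curves. We neither prove nor use this.
\end{remark}

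We do not determine the optimal coefficient when $p=2$ and $g$ is not a power of $2$.

Section~\ref{sec:prelim} fixes notation. Theorem~\ref{thm:inequality} is proved in Sections~\ref{sec:estimates} and~\ref{sec:proof}, Theorem~\ref{thm:equality} in Section~\ref{sec:equality}, and Theorem~\ref{thm:four} in Section~\ref{sec:four}. Section~\ref{sec:applications} treats canonical-class and Szpiro inequalities, and Section~\ref{sec:further} lists what remains open.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Semistable fibrations}

The surface $S$ and the curve $C$ are smooth and projective. Semistability means that all fibers are connected, reduced and nodal. Let $F_1,\dots,F_s$ be the singular fibers. Let $\ell_i$ be the number of components of $F_i$, and $g_i$ the sum of their geometric genera. The toric rank of $F_i$ is $\tau_i=g-g_i$. With
\[
 \tau_f=\sum_i\tau_i,\qquad A_f=\sum_i(\ell_i-1),
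\]
the total number of nodes is $\delta_f=\tau_f+A_f$. We use the standard identities
\begin{equation}\label{eq:standard}
\begin{gathered}
 \chi(\OO_S)=\chi_f+(g-1)(b-1),\qquad c_2(S)=\delta_f+4(g-1)(b-1),\\
 12\chi_f=K_{S/C}^2+\delta_f.
\end{gathered}
\end{equation}
If $f$ is isotrivial, then $\chi_f=0$. Otherwise $K_{S/C}^2>0$ by Szpiro \cite{Szpiro}, and so $\chi_f>0$.

\subsection{Slopes and domino numbers}

Let $W$ be the ring of Witt vectors of $k$ and $K=W[1/p]$. For $X$ smooth and projective, $H^i(X)$ denotes the isocrystal $H^i_{\mathrm{cris}}(X/W)\otimes_WK$. Divisor classes in $H^2(S)$ have slope $1$, and their cup products are the intersection numbers. For an isocrystal $V$ with slopes $\lambda\in[0,2]$, counted with multiplicity, put
\[
 m^{1,1}(V)=\sum_\lambda\min(\lambda,2-\lambda)\ge0.
\]
The slope number of $S$ is $m^{1,1}(S)=m^{1,1}(H^2(S))$.

The surface $S$ is \emph{Hodge--Witt} if every $H^j(S,W\Omega^i_S)$ is finitely generated over $W$. This is equivalent to finite generation of $H^2(S,W\OO_S)$ alone, and also to the vanishing of the domino number $T^{0,2}(S)$ \cite{Illusie,IR}. We use Crew's formula \cite{Crew,Ekedahl} in the form
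\begin{equation}\label{eq:crew}
 m^{1,1}(S)-2T^{0,2}(S)=c_2(S)-2\chi(\OO_S)+2\dim\Alb(S);
\end{equation}
see also \cite[Proposition~3.1]{SX}.

\subsection{A criterion for the Hodge--Witt property}

The following fact is well known.

\begin{lemma}\label{lem:criterion}
If Frobenius is surjective on $H^2(S,\OO_S)$, then $S$ is Hodge--Witt.
\end{lemma}

\begin{proof}
Put $M_n=H^2(S,W_n\OO_S)$ and $M=H^2(S,W\OO_S)=\varprojlim M_n$. As $S$ has no cohomology in degree $3$, we have $M_n=M/V^nM$, and there are exact sequences
\[
 M_{n-1}\xrightarrow{V}M_n\longrightarrow M_1\longrightarrow0
\]
compatible with $F$. By induction $F$ is surjective on $M_n$. It is then bijective, since $M_n$ has finite length. Hence $F$ is bijective on $M$, and $V^nM=V^nF^nM=p^nM$. So $M$ is $p$-adically complete and $M/pM=M_1$ is finite-dimensional. Therefore $M$ is finitely generated.
\end{proof}

\section{Geometric and crystalline estimates}\label{sec:estimates}

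\subsection{The fixed part}

Let $B$ be the reduced identity component of the kernel of $\Alb(S)\to\Jac(C)$, so that $\dim B=q_f$. The Jacobian of the generic fiber is isogenous to $B_{k(C)}\times J'$, where $J'$ has no constant isogeny factor. By definition $r_{\MW}=\rk J'(k(C))$. The Shioda--Tate formula \cite{Shioda} for the Picard number reads
\begin{equation}\label{eq:ST}
 \rho(S)=2+A_f+\rk\Hom(\Jac(C),B)+r_{\MW}.
\end{equation}

The next lemma is essentially \cite[Lemma~3.5]{SX}. We need it for smooth fibers too.

\begin{lemma}\label{lem:fixed}
For every closed fiber, the product of the Jacobians of its normalized components maps onto $B$. In particular $q_f\le g$ and $\tau_i\le g-q_f$.
\end{lemma}

\begin{proof}
The image $B'$ of this product in $\Alb(S)$ lies in $B$. The morphism $S\to\Alb(S)/B'$ contracts each component of the given fiber. The pullback of an ample divisor is therefore nef and of degree zero on every fiber. So all fibers are contracted, and the morphism factors through $C$. Its image generates $\Alb(S)/B'$, which thus has dimension at most $b$. Hence $B'=B$.
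\end{proof}

\subsection{A decomposition of $H^2(S)$}

Choose a homomorphism $\Alb(S)\to B$ that restricts to an isogeny of $B$, and let $\psi:S\to B$ be its composite with an Albanese map. Put $P=H^1(C)\otimes_KH^1(B)$. There is a morphism of isocrystals
\[
 P\longrightarrow H^2(S),\qquad \alpha\otimes u\longmapsto f^*\alpha\cup\psi^*u.
\]
Fix an ample divisor $H$ and a smooth fiber $F$, and choose $\ell_i-1$ components of each $F_i$. Let $\Lambda$ be the isocrystal of slope $1$ freely spanned by these $2+A_f$ divisors. It also maps to $H^2(S)$.

\begin{lemma}\label{lem:decomposition}
The cup product induces a nondegenerate form on $\Lambda\oplus P$. Consequently
\[
 H^2(S)\cong\Lambda\oplus P\oplus V_f
\]
as isocrystals, where $V_f$ is the orthogonal complement of $\Lambda\oplus P$.
\end{lemma}

\begin{proof}
On $P$ the form is
\[
 \langle\alpha\otimes u,\alpha'\otimes u'\rangle
 =-\int_C\alpha\cup\alpha'\cdot\int_F\psi^*u\cup\psi^*u'.
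\]
By Lemma~\ref{lem:fixed}, $\psi$ induces a surjection $\Jac(F)\to B$. Its dual has finite kernel, so the theta polarization pulls back to a polarization of $B^\vee$. The second factor above is the pairing attached to this polarization. Hence the form on $P$ is nondegenerate. Moreover $P$ is orthogonal to all vertical curves, because $f^*\alpha$ vanishes on their normalizations.

Suppose that $aH+cF+v+w$ lies in the radical, where $v$ is a combination of the chosen components and $w\in P$. Pairing with $F$ gives $a=0$. Pairing with $P$ then gives $w=0$. The chosen components have negative definite intersection matrix by Zariski's lemma, so $v=0$. Finally, pairing with $H$ gives $c=0$. The complement $V_f$ is a subisocrystal because the cup product is compatible with Frobenius.
\end{proof}

Write the slopes of $H^1(C)$ as $a_i,1-a_i$ for $1\le i\le b$, and those of $H^1(B)$ as $a'_j,1-a'_j$ for $1\le j\le q_f$, with $a_i,a'_j\in[0,\frac12]$. Put
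\[
 \varepsilon_f=\sum_{i,j}\min(a_i,a'_j)\ge0.
\]

\begin{lemma}\label{lem:slopes}
We have $m^{1,1}(P)=2bq_f+4\varepsilon_f$ and $m^{1,1}(V_f)\ge r_{\MW}$.
\end{lemma}

\begin{proof}
Two pairs $\{a,1-a\}$ and $\{a',1-a'\}$ produce the slopes $a+a'$, $2-a-a'$ and $1\pm(a-a')$ in $P$. Together these contribute
\[
 2(a+a')+2-2|a-a'|=2+4\min(a,a').
\]
This proves the first statement.

Let $D\subset S$ be an integral curve with normalization $\iota:\widetilde D\to S$. Define
\[
 \theta_D=(\psi\iota)_*\circ(f\iota)^*\in\Hom(\Jac(C),B),
\]
and extend linearly to $\mathbb Q$-divisors. The projection formula gives
\[
 \int_Sc_1(D)\cup f^*\alpha\cup\psi^*u=\int_C\alpha\cup\theta_D^*u.
\]
So $c_1(D)$ is orthogonal to $P$ whenever $\theta_D=0$.

Choose a vector space of $\mathbb Q$-divisors that maps isomorphically onto the space of numerical classes orthogonal to $H$ and to all fiber components. Its dimension is $\rho(S)-2-A_f$. By \eqref{eq:ST}, the kernel of $D\mapsto\theta_D$ on this space has dimension at least $r_{\MW}$. The intersection form on the kernel is negative definite by the Hodge index theorem. A basis of the kernel therefore gives $K$-linearly independent classes of slope $1$ in $V_f$.
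\end{proof}

\section{Proof of the inequality}\label{sec:proof}

\begin{proposition}[Exact formula]\label{prop:exact}
Without any hypothesis on $S$,
\begin{equation}\label{eq:exact}
 \chi_f=(g-q_f)(b-1)+\frac{\tau_f}2+T^{0,2}(S)-2\varepsilon_f-\frac12m^{1,1}(V_f).
\end{equation}
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:decomposition} and~\ref{lem:slopes}, the left-hand side of \eqref{eq:crew} equals
\[
 2+A_f+2bq_f+4\varepsilon_f+m^{1,1}(V_f)-2T^{0,2}(S).
\]
By \eqref{eq:standard}, the right-hand side equals
\[
 2(g-1)(b-1)+\tau_f+A_f-2\chi_f+2b+2q_f.
\]
Equating the two gives \eqref{eq:exact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inequality}]
Since $T^{0,2}(S)=0$, the first inequality in \eqref{eq:strong} follows from \eqref{eq:exact} and Lemma~\ref{lem:slopes}. The second holds because $\tau_f\le(g-q_f)s_{\nc}$ by Lemma~\ref{lem:fixed}.

Let $f$ be non-isotrivial. Then $\chi_f>0$, so \eqref{eq:strong} forces $g-q_f>0$ and $2b-2+s_{\nc}>0$. Hence
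\[
 \chi_f\le\frac{g-q_f}2(2b-2+s_{\nc})\le\frac g2(2b-2+s),
\]
and equality requires $q_f=0$. When $q_f=0$, we have $P=0$ and $\varepsilon_f=0$, and \eqref{eq:exact} becomes
\[
 \frac g2(2b-2+s)-\chi_f=\frac12\sum_ig_i+\frac12m^{1,1}(V_f).
\]
The right-hand side vanishes exactly when conditions (2) and (3) hold.
\end{proof}

\section{Equality in every genus}\label{sec:equality}

In this section $p=2m+1$ is odd.

\subsection{Latt\`es maps and the double cover}\label{subsec:lattes}

A separable isogeny $\alpha:E\to E'$ of elliptic curves, of degree $n$, induces a separable map of projective lines
\[
 \phi_\alpha:E/\{\pm1\}\longrightarrow E'/\{\pm1\}
\]
of degree $n$. We call it a Latt\`es map. Comparing ramification indices shows that $\phi_\alpha$ has index $2$ at the images of the points of $\alpha^{-1}(E'[2])\setminus E[2]$, and is \'etale elsewhere. So it has $2n-2$ ramification points. The four images of $E[2]$ are unramified and lie over the image of $E'[2]$.

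Let $C$ be the elliptic curve $v^2=t^3-t$. The map $t:C\to\PP^1$ is the quotient by $\pm1$, and its branch locus is
\[
 \mathcal B=\{0,1,-1,\infty\}\subset\PP^1(\FF_p).
\]
Let $\eta$ be a line bundle of order $2$ on $C$, and let $r_C$ be a nowhere vanishing section of $\eta^2$.

Given $g\ge2$, choose $e\in\{0,1\}$ such that $n=g+1-e$ is prime to $p$. Choose an isogeny of degree $n$ onto $C$, and let
\[
 \phi:X\cong\PP^1\longrightarrow\PP^1
\]
be its Latt\`es map. We write $z=\phi(x)$. Let $r_X\in H^0(X,\OO_X(2e))$ have simple zeros at $2e$ of the four unramified points of $\phi$ over $\mathcal B$. If $e=0$, take $r_X=1$.

On $Y=X\times C$, consider the line bundle
\[
 L=\bigl(\OO_X(e)\otimes\phi^*\OO(1)\bigr)\boxtimes\bigl(\eta\otimes t^*\OO(m+1)\bigr),
\]
of bidegree $(g+1,p+1)$, and the section
\begin{equation}\label{eq:branch}
 d=r_Xr_C\,(z-t)(z-t^p)\in H^0(Y,L^2).
\end{equation}
Let $S_0=\operatorname{Spec}_Y(\OO_Y\oplus L^{-1})$ be the double cover defined by $d$.

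Suppose that $c\in C$ and $t(c)\notin\PP^1(\FF_p)$. Then $t(c)$ and $t(c)^p$ are distinct and lie outside $\mathcal B$. So $d$ has $2n+2e=2g+2$ distinct zeros on $X\times\{c\}$, and the fiber of $S_0$ over $c$ is smooth of genus $g$. The divisor of $d$ contains no fiber of $Y\to C$. It is therefore reduced, and $S_0$ is normal. Let $f:S\to C$ be the relatively minimal smooth model of $S_0\to C$.

\subsection{The singular fibers}

\begin{proposition}\label{prop:fibers}
The fibration $f$ is semistable. Its singular fibers are exactly those over the $2p-2$ points of $t^{-1}(\PP^1(\FF_p))$.
\end{proposition}

\begin{proof}
The set in question has $2(p-3)+4=2p-2$ points. Let $c$ be one of them. The fiber of $S_0$ over $c$ has the form $y^2=r_X\cdot(\text{square})$, so its components are rational.

The group $\mathrm{PGL}_2(\FF_p)$, acting on $z$ and $t$ simultaneously, preserves the curves $z=t$ and $z=t^p$. In local computations we may therefore assume that $t(c)=0$. Let $x\in\phi^{-1}(0)$. If $\phi$ is \'etale at $x$ and $r_X(x)\ne0$, then the fiber has a node over $x$. Otherwise $t$ is ramified at $c$. In suitable formal coordinates $u$ at $c$ and $\xi$ at $x$, the surface $S_0$ then has one of the equations
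\begin{align}
 y^2&=(\xi^2-u^2)(\xi^2-u^{2p}),\label{eq:typeI}\\
 y^2&=\xi(\xi-u^2)(\xi-u^{2p}).\label{eq:typeII}
\end{align}
On the whole surface there are $2n-2$ points of type \eqref{eq:typeI}, one for each ramification point of $\phi$. There are $2e$ points of type \eqref{eq:typeII}, one for each zero of $r_X$.

At a point of type \eqref{eq:typeI}, blow up the ideal $(\xi,u)$ on $Y$ and normalize the cover. In the chart $\xi=uw$, with $y=u^2y_1$, we obtain
\[
 y_1^2=(w^2-1)(w^2-u^{2p-2}).
\]
The fiber $u=0$ is the rational nodal curve $y_1^2=w^2(w^2-1)$. In the other chart $u=\xi w'$, and the cover is \'etale over $\xi=w'=0$. The fiber has nodes over that point.

At a point of type \eqref{eq:typeII}, blow up $(\xi,u^2)$ and normalize. In the chart $\xi=u^2w$, with $y=u^3y_1$, we obtain
\[
 y_1^2=w(w-1)(w-u^{2p-2}).
\]
The fiber is the rational nodal curve $y_1^2=w^2(w-1)$. In the other chart $u^2=\xi w'$, and near $\xi=w'=0$ the function $(y/\xi)^2$ is $\xi$ times a unit. The completed normalization is $k[[u_1,u_2]]$, with $\xi=u_1^2$, $w'=u_2^2$ and $u=u_1u_2$. Again the fiber has a node.

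We have found a model all of whose fibers are reduced and nodal. Its singularities are of type $A$. Resolving them and contracting vertical $(-1)$-curves keeps the fibers reduced and nodal, so $f$ is semistable. Every component over $c$ is rational, so the fiber of $f$ over $c$ is singular.
\end{proof}

\begin{proposition}\label{prop:invariants}
We have $\chi_f=g(p-1)$ and $K_{S/C}^2\ge4(g-1)(p+1)-4g$.
\end{proposition}

\begin{proof}
We use the canonical resolution $\widetilde S\to S_0$ of a double cover \cite[III.7, V.22]{BHPV}, which is valid in odd characteristic. At the start,
\[
 \chi(\OO_{S_0})=2\chi(\OO_Y)+\tfrac12L\cdot(L+K_Y)=g(p+1)
\]
and $K_{S_0}^2=2(K_Y+L)^2=4(g-1)(p+1)$. When a branch point of multiplicity $2j$ or $2j+1$ is blown up, $j$ times the exceptional curve is subtracted from the pullback of $L$. The two numbers then drop by $j(j-1)/2$ and $2(j-1)^2$ respectively.

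A double point of the branch curve produces only further double points and contributes nothing. A point of type \eqref{eq:typeI} is a quadruple point, and one blow-up leaves only a double point. A point of type \eqref{eq:typeII} is a triple point. One blow-up gives the branch curve
\[
 uw(w-u)(w-u^{2p-1})=0,
\]
which has a quadruple point, and a second blow-up leaves only a double point. So $j=2$ occurs exactly $2n-2+2e=2g$ times, and $j=1$ at all other steps. Hence
\[
 \chi(\OO_{\widetilde S})=g(p-1),\qquad K_{\widetilde S}^2=4(g-1)(p+1)-4g.
\]
The surface $S$ is obtained from $\widetilde S$ by contracting $(-1)$-curves. Since $b=1$, we have $\chi_f=\chi(\OO_S)$ and $K_{S/C}^2=K_S^2\ge K_{\widetilde S}^2$.
\end{proof}

\subsection{An exact sequence on curves}

The two factors of $Y$ can be treated together. Consider the following data:
\begin{itemize}
\item a finite separable map $\pi:Z\to\PP^1$ from a smooth projective curve, with all ramification indices at most $2$;
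\item a line bundle $N$ on $Z$ and a nonzero section $r$ of $N^2$, whose zeros are simple and are not ramification points of $\pi$.
\end{itemize}
Put $\mathcal N(j)=N^{-1}\otimes\pi^*\OO(j)$, and define the $p$-linear map
\[
 \sigma:\mathcal N(j)\longrightarrow\mathcal N(pj),\qquad \sigma(h)=r^mh^p.
\]
Let $z$ be the coordinate of $\PP^1$. We view $1,z,\dots,z^m$ as a basis of $H^0(\OO(m))$, and $dz,z\,dz,\dots,z^{m-1}dz$ as a basis of $H^0(\omega_{\PP^1}(m+1))$. Let $F_Z$ be the absolute Frobenius of $Z$, and let
\[
 \mathcal C:F_{Z*}(\omega_Z\otimes N^p)\longrightarrow\omega_Z\otimes N
\]
be the Cartier operator.

\begin{lemma}\label{lem:sequence}
The sequence
\[
 0\longrightarrow\mathcal N(-1)^{\oplus(m+1)}
 \xrightarrow{\ \mu\ }F_{Z*}\mathcal N(-m-1)
 \xrightarrow{\ \gamma\ }(\omega_Z\otimes N)^{\oplus m}\longrightarrow0
\]
is exact, where
\[
 \mu(h_0,\dots,h_m)=\sum_{i=0}^mz^i\sigma(h_i),\qquad
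 \gamma(h)=\bigl(\mathcal C(r^{m+1}h\,z^jdz)\bigr)_{0\le j<m}.
\]
\end{lemma}

\begin{proof}
We check exactness after completing at a point of $Z$. A change of coordinate on $\PP^1$ only changes the two chosen bases, so we may assume that $z=0$ at this point. Units in the completed local ring are squares. We can therefore choose a parameter $u$ and a trivialization of $N$ with $z=u^a$ and $r=u^c$, where $(a,c)$ is $(1,0)$, $(1,1)$ or $(2,0)$.

The middle term is free with basis $1,u,\dots,u^{p-1}$. The map $\mu$ sends the standard basis to the elements $u^{cm+ai}$, $0\le i\le m$. Recall that $\mathcal C(u^ldu)=0$ unless $l\equiv-1\pmod p$, and that $\mathcal C(u^{p-1}du)=du$. Up to a nonzero constant, the $j$th component of $\gamma$ therefore extracts the coefficient of $u^{p-c(m+1)-a(j+1)}$. The exponents are as follows.
\[
\begin{array}{c|c|c}
 (a,c)&\text{image of }\mu&\text{extracted by }\gamma\\ \hline
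 (1,0)&0,1,\dots,m&m+1,\dots,2m\\
 (1,1)&m,m+1,\dots,2m&0,\dots,m-1\\
 (2,0)&0,2,\dots,2m&1,3,\dots,2m-1
\end{array}
\]
In each row the two lists partition $\{0,\dots,p-1\}$, which proves exactness.
\end{proof}

Put $H_Z(j)=H^1(Z,\mathcal N(-j))$. We obtain maps
\[
 H_Z(1)^{\oplus(m+1)}\xrightarrow{\ \mu\ }H_Z(m+1)\xrightarrow{\ \nu\ }H_Z(1)^{\oplus(m+1)},
\]
where $\nu(\zeta)=(z^i\zeta)_{0\le i\le m}$. The map $\mu$ is $p$-linear and $\nu$ is linear.

\begin{lemma}\label{lem:munu}\leavevmode
\begin{enumerate}
\item If $H^0(Z,N^{-1})=H^1(Z,N^{-1})=0$, then $\mu$ and $\nu$ are bijective.
\item If $Z\cong\PP^1$, $N=\OO_Z$, $r=1$ and $p\nmid\deg\pi$, then $\nu\mu$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $H^0(Z,\omega_Z\otimes N)=0$, so $\mu$ is injective by Lemma~\ref{lem:sequence}. By Serre duality on $\PP^1$, multiplication by $1,z,\dots,z^m$ gives an isomorphism
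\begin{equation}\label{eq:serre}
 H^1(\PP^1,\OO(-m-2))\xrightarrow{\ \sim\ }H^1(\PP^1,\OO(-2))^{\oplus(m+1)}.
\end{equation}

In case (1), the bundle $\pi_*N^{-1}$ has no cohomology, so it is a sum of copies of $\OO(-1)$. Thus $\nu$ is bijective by \eqref{eq:serre}. Comparing dimensions shows that $\mu$ is bijective.

In case (2), we have $\pi_*\OO_Z=\OO\oplus\mathcal V$, where $\mathcal V$ is the kernel of the trace. The bundle $\mathcal V$ has no cohomology, so it is a sum of copies of $\OO(-1)$. It is stable under $\sigma$, because $\operatorname{Tr}(h^p)=\operatorname{Tr}(h)^p$. Now $H_Z(1)=H^1(\PP^1,\mathcal V(-1))$, so the image of $\mu$ lies in $H^1(\PP^1,\mathcal V(-m-1))$. On this summand $\nu$ is injective by \eqref{eq:serre}.
\end{proof}

\subsection{Frobenius on the surface}

\begin{proposition}\label{prop:HW}
Frobenius is bijective on $H^2(S,\OO_S)$. In particular $S$ is Hodge--Witt.
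\end{proposition}

\begin{proof}
Apply the previous subsection to the data
\[
 (X,\phi,\OO_X(e),r_X)\qquad\text{and}\qquad(C,t,\eta,r_C).
\]
Lemma~\ref{lem:munu}(1) applies to $C$, since $\eta$ is nontrivial of degree zero. On $X$ the composite $\nu\mu$ is injective, by part (1) if $e=1$ and by part (2) if $e=0$.

As $H^2(Y,\OO_Y)=0$, the K\"unneth formula gives
\[
 H^2(S_0,\OO_{S_0})=H^2(Y,L^{-1})=H_X(1)\otimes H_C(m+1).
\]
The Frobenius $\Phi$ of this group is induced by the map $h\mapsto d^mh^p$ on $L^{-1}$. Put $c_i=(-1)^i\binom mi\in\FF_p^\times$ for $0\le i\le m$. By \eqref{eq:branch},
\[
 d^m=r_X^mr_C^m\sum_{i,j=0}^mc_ic_j\,z^{m-i}z^{m-j}\,t^i(t^j)^p.
\]
The factor $(t^j)^p$ can be moved inside $\sigma$. Therefore
\begin{equation}\label{eq:Phi}
 \Phi(\xi\otimes\zeta)=\sum_{i,j=0}^mc_ic_j\,
 z^{m-i}z^{m-j}\sigma(\xi)\otimes t^i\sigma(t^j\zeta).
\end{equation}

Let $v_1,v_2$ be a basis of the two-dimensional space $H_C(1)$. Since $\mu$ is bijective on $C$, the elements $w_{il}=t^i\sigma(v_l)$ form a basis of $H_C(m+1)$. Since $\nu$ is bijective on $C$, there is a second basis $w'_{jl}$ such that $t^iw'_{jl}$ equals $v_l$ for $i=j$ and $0$ otherwise. For any $\xi_{jl}\in H_X(1)$, formula \eqref{eq:Phi} gives
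\[
 \Phi\Bigl(\sum_{j,l}\xi_{jl}\otimes w'_{jl}\Bigr)
 =\sum_{i,l}c_i\Bigl(z^{m-i}\sum_jz^{m-j}\sigma(c_j\xi_{jl})\Bigr)\otimes w_{il}.
\]
If this vanishes, then for each $l$ we have
\[
 \nu\mu(c_m\xi_{ml},\dots,c_0\xi_{0l})=0
\]
on $X$. Hence all $\xi_{jl}$ vanish. So $\Phi$ is injective, and therefore bijective.

The surface $S_0$ is normal. For the resolution $\widetilde S\to S_0$, the first higher direct image of $\OO_{\widetilde S}$ has finite support and the second vanishes. The Leray spectral sequence thus gives a surjection
\[
 H^2(S_0,\OO_{S_0})\longrightarrow H^2(\widetilde S,\OO_{\widetilde S})=H^2(S,\OO_S)
\]
that commutes with Frobenius. So Frobenius is surjective, hence bijective, on $H^2(S,\OO_S)$. Lemma~\ref{lem:criterion} now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
The fibration $f$ has the stated properties by Propositions~\ref{prop:fibers}, \ref{prop:invariants} and~\ref{prop:HW}. It is non-isotrivial because $\chi_f>0$.
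\end{proof}

\section{Four singular fibers}\label{sec:four}

Here $p$ is arbitrary. All the examples come from the following lemma.

\begin{lemma}\label{lem:pencil}
Let $g\ge2$, and let $\varpi:S_0\to\PP^1_x\times\PP^1_t$ be a flat double cover with
\[
 \varpi_*\OO_{S_0}/\OO\cong\OO(-g-1,-1).
\]
Suppose that the fibers of $S_0\to\PP^1_t$ have at worst nodes, and that at most four of them are singular. Then the minimal resolution $S\to\PP^1_t$ has all the properties listed in Theorem~\ref{thm:four}.
\end{lemma}

\begin{proof}
The fibers are connected of arithmetic genus $g$, and $S_0$ has only singularities of type $A$. So $f:S\to\PP^1_t$ is semistable, and $\omega_{S/\PP^1}$ is the pullback of $\OO(g-1,1)$. This bundle is nef with self-intersection $4g-4$. In particular $f$ is relatively minimal.

The bundle $\OO(-g-1,-1)$ has no cohomology, so $h^1(\OO_S)=h^2(\OO_S)=0$. The canonical bundle has degree $-2$ on the fibers of $S\to\PP^1_x$, so all plurigenera vanish. By Castelnuovo's criterion $S$ is rational. It is Hodge--Witt by Lemma~\ref{lem:criterion}. Finally $\chi_f=g$ by \eqref{eq:standard}, so $f$ is non-isotrivial, and Theorem~\ref{thm:inequality} gives $s\ge4$.
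\end{proof}

\subsection{Odd characteristic}

\begin{proof}[Proof of Theorem~\ref{thm:four} for odd $p$]
Let $q$ be the given power of $p$. Let $E$ be the curve $v^2=x^3-x$, with $q$-power Frobenius endomorphism $\pi$. We identify $E[2]$ with its image in $\PP^1_x=E/\{\pm1\}$. Choose a subgroup $G\subset E[2]$ and a subset $R\subset E[2]\setminus G$ of the following sizes.
\[
\begin{array}{c|ccccccc}
 q&g&2g+1&2g-1&4g+3&4g+1&4g-1&4g-3\\ \hline
 |G|&4&2&2&1&1&1&1\\
 |R|&0&0&2&0&1&2&3
\end{array}
\]
In each case $|G|(q+1)/2+|R|=2g+2$.

Since $\pi$ fixes $E[2]$ pointwise, $(\pi\pm1)/2$ are endomorphisms of $E$. They are separable. Let $\kappa:E\to E'=E/G$ be the quotient map, and put
\[
 \alpha=\kappa\circ\frac{\pi+1}2,\qquad \beta=\kappa\circ\frac{\pi-1}2.
\]
Then $\alpha-\beta=\kappa$ and $\alpha+\beta=\kappa\pi$. The parallelogram law gives
\[
 \deg\alpha+\deg\beta=|G|(q+1)/2.
\]
On $k$-points, both $\kappa$ and $\kappa\pi$ have kernel $G$. Hence the Latt\`es maps $\phi_\alpha,\phi_\beta:\PP^1_x\to\PP^1_t=E'/\{\pm1\}$ satisfy
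\begin{equation}\label{eq:coincidence}
 \phi_\alpha(x)=\phi_\beta(x)\iff x\in G.
\end{equation}

Let $S_0$ be the double cover branched along the graphs of $\phi_\alpha$ and $\phi_\beta$ and along $R\times\PP^1_t$. This divisor has bidegree $(2g+2,2)$. Its restriction to the fiber over $t$ is
\[
 D_t=\phi_\alpha^*(t)+\phi_\beta^*(t)+R.
\]
If $t$ is not one of the four images of $E'[2]$, then $D_t$ is reduced, by \eqref{eq:coincidence} and Subsection~\ref{subsec:lattes}.

For every $t$, each point $x$ has multiplicity at most $2$ in $D_t$. Indeed, if $x\notin E[2]$, at most one of the two maps contributes, and it contributes at most $2$. If $x\in G$, each map contributes at most $1$, and $x\notin R$. If $x\in E[2]\setminus G$, the two maps together contribute at most $1$, and so does $R$. Thus all fibers have at worst nodes, and Lemma~\ref{lem:pencil} applies.
\end{proof}

\subsection{Characteristic two}

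\begin{proof}[Proof of Theorem~\ref{thm:four} for $p=2$]
Here $g=q$ is a power of $2$. Let $S_0$ be given by $y^2+hy=c$, where
\[
 h=x^q+x+t,\qquad c=x^{q+1}+tx^{2q+2}+t^2(x^{2q+1}+x^{q+2})
\]
are viewed as sections of $\OO(q+1,1)$ and $\OO(2q+2,2)$. A fiber is singular over $x$ exactly when $h=0$ and $c_x^2+ch_x^2=0$ there. Such a singularity is a node if $h_x\ne0$.

For finite $x$ and $t$, we have $h_x=1$ and $c_x=x^q+t^2x^{2q}$. On the curve $h=0$ one finds $c=x^{q+1}+x^{q+4}+x^{4q+1}$, and then
\[
 c_x^2+c=(t^4+t)(x^4+x)^q.
\]
If $x^4+x=0$, then $t=x^q+x\in\FF_4$. So the singular points in this chart are nodes and have $t\in\FF_4$.

Near $x=\infty$, put $\xi=1/x$. The two sections become
\[
 h=\xi+\xi^q+t\xi^{q+1},\qquad c=t+t^2(\xi+\xi^q)+\xi^{q+1}.
\]
At $\xi=0$ we have $h_\xi=1$ and $c_\xi^2+c=t^4+t$. Again there are only nodes, and only for $t\in\FF_4$.

The fiber over $t=\infty$ has the two charts
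\[
 y^2+y=x^{2q+1}+x^{q+2},\qquad y^2+\xi^{q+1}y=\xi+\xi^q,
\]
and both are smooth. Lemma~\ref{lem:pencil} applies.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{A canonical-class inequality}

For Hodge--Witt $S$ and $s\ge2$, Sun and Xu obtained $K_{S/C}^2\le6g(2b-2+s)-s$ \cite[Corollary~6.1]{SX}. Their argument, applied to Theorem~\ref{thm:inequality}, gives the following bound for all $s$.

\begin{corollary}
If $S$ is Hodge--Witt, then
\[
 K_{S/C}^2\le(g-q_f)\bigl(12(b-1)+5s_{\nc}\bigr)-6r_{\MW}-A_f.
\]
\end{corollary}

\begin{proof}
Insert the first inequality of \eqref{eq:strong} in $K_{S/C}^2=12\chi_f-\tau_f-A_f$, and use $\tau_f\le(g-q_f)s_{\nc}$.
\end{proof}

\begin{remark}
Over $\mathbb C$, non-isotrivial fibrations satisfy the canonical-class inequality $K_{S/C}^2\le(2g-2)(2b-2+s)$; see \cite{Tan}. This does not extend to Hodge--Witt surfaces for any $g\ge3$ and any odd $p$. By Proposition~\ref{prop:invariants}, the fibrations of Theorem~\ref{thm:equality} have
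\[
 K_{S/C}^2\ge(2g-2)(2b-2+s)+4(g-2).
\]
\end{remark}

\subsection{A Szpiro-type inequality}

The next statement refines \cite[Corollary~6.2]{SX}.

\begin{corollary}
If $S$ is Hodge--Witt, then
\[
 \delta_f\le(4g+2)\Bigl(1-\frac{q_f}g\Bigr)(2b-2+s_{\nc}).
\]
In every positive characteristic, equality holds for non-isotrivial fibrations of arbitrarily large genus.
\end{corollary}

\begin{proof}
The slope inequality $K_{S/C}^2\ge(4-4/g)\chi_f$ holds in every characteristic \cite{YZ}. With \eqref{eq:standard} it gives $\delta_f\le(8+4/g)\chi_f$, and we apply \eqref{eq:strong}. The fibrations of Theorem~\ref{thm:four} have $\delta_f=12g-(4g-4)=8g+4$. They have $q_f=0$ and $s_{\nc}=4$ by the equality criterion in Theorem~\ref{thm:inequality}.
\end{proof}

\section{Further discussion}\label{sec:further}

\subsection{Characteristic two}

Section~\ref{sec:equality} uses odd characteristic twice: in the local equations of the double cover, and in Lemma~\ref{lem:sequence}, where ramification of index $2$ must be tame. We have not found a substitute that works in all genera.

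\begin{question}
Let $p=2$, and suppose that $g$ is not a power of $2$. Is $g/2$ still the optimal coefficient in \eqref{eq:classical} for Hodge--Witt surfaces?
\end{question}

\subsection{Prescribing the base}

Our examples have $b=0$ or $b=1$, and $s\ge4$. We do not know whether equality occurs over $\PP^1$ in every genus. Nor do we know whether it occurs for a non-isotrivial smooth fibration. By Theorem~\ref{thm:inequality}, the Hodge--Witt total space of such a fibration would have Picard number $2$, and all the remaining slopes of $H^2(S)$ would be $0$ or $2$.

\end{document}
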